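\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\D{\mathbb D}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}
\newtheorem{la}{Lemma}
\numberwithin{la}{section}
\newtheorem*{tha}{Theorem A}
\newtheorem*{thb}{Theorem B}
\newtheorem{thm}{Theorem}

\begin{document}
\title[Multipliers of transcendental functions]{Multipliers of transcendental entire and meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that every transcendental entire function has a repelling cycle
with nonreal multiplier. The same holds for a transcendental meromorphic
function unless its Julia set lies in a line. In fact, one can prescribe
the period exactly and the multiplier up to a small relative error.
We also show that a conjugacy between two transcendental Julia sets which
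preserves the moduli of the multipliers is a similarity.
\end{abstract}
\maketitle

\section{Introduction and main results}
Rational functions with real multipliers were described by Eremenko and
van Strien~\cite{EvS}.

\begin{tha}
Let $f$ be a rational function of degree at least~$2$ whose repelling cycles
all have real multipliers. Then $f$ is a Latt\`es map or its Julia set is
contained in a circle on the sphere.
\end{tha}

Huguin~\cite{Hug}, extending the proof of a conjecture of Milnor by Ji and
Xie~\cite{JX}, showed that power, Chebyshev and Latt\`es maps are the only
rational functions of degree at least~$2$ whose multipliers lie in a number
field. Buff, Gorbovickis and Huguin~\cite{BGH} found that transcendental
functions behave differently.

\begin{thb}
Let $K\subset\C$ be a number field which is not contained in~$\R$. Then there
is a transcendental entire function all of whose multipliers lie in~$K$.
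\end{thb}

Here the multiplier of a periodic point $\xi$ of (exact) period $n$, or of its
cycle, is $\lambda=(f^n)'(\xi)$, and the cycle is repelling if $|\lambda|>1$.
We call $|\lambda|^{1/n}$ the \emph{rate} of the cycle. The Julia set $J(f)$
of a transcendental function is regarded as a subset of~$\C$, and entire
functions count as meromorphic.

The construction behind Theorem~B needs $K$ to be dense in~$\C$. It leaves
the question whether a transcendental entire function can have only rational
multipliers, or at least only real ones. Integer multipliers were ruled out by
Buff, Gauthier, Huguin and Raissy~\cite{BGHR}, but to our knowledge the question
has otherwise remained open. We answer it by proving the transcendental
counterpart of Theorem~A.

\begin{thm}\label{real}
Let $f$ be a transcendental meromorphic function. Then all repelling cycles of
$f$ have real multipliers if and only if $J(f)$ is contained in a straight
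line. In particular, every transcendental entire function has a repelling cycle
with nonreal multiplier.
\end{thm}

The tangent function shows that the exceptional case occurs. By
Theorem~\ref{real}, the condition on $K$ in Theorem~B is necessary as well as
sufficient. Combined with~\cite{Hug}, the theorem also shows that a nonaffine
entire function with multipliers in~$\Q$, or in any real number field, is
conjugate to a power or, up to sign, to a Chebyshev polynomial.

Our starting point is the method by which Bergweiler~\cite{Ber06} obtained
fixed points of a composite function. He rescales the two factors separately,
at scales linked by the maximum modulus, so that both become non-normal at
several points, and then joins islands furnished by the Ahlfors theory.
We use this device to show that the rates of the cycles of a transcendental
meromorphic function are unbounded. If the dynamics were affine in a local
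coordinate, as it is for Latt\`es maps, then all but finitely many repelling
cycles would have the same rate. So this alternative disappears.

The cycles of large rate give much more than one nonreal multiplier. Let
$\alpha(f)\in[1,\infty)$ be the infimum of the rates of the repelling cycles of
period at least~$5$.

\begin{thm}\label{dense}
Let $f$ be a transcendental entire function, or a transcendental meromorphic
function whose Julia set is not contained in a line. Let $\alpha(f)<A<B$ and
$\varepsilon>0$. If $n$ is sufficiently large, then for every $w\in\C$ with
$A^n\leq|w|\leq B^n$ there is a periodic point $\xi$ of period $n$ with
$$\left|(f^n)'(\xi)-w\right|<\varepsilon|w|.$$
\end{thm}

By definition, no repelling cycle of period $n\geq5$ has a multiplier of modulus
less than $\alpha(f)^n$. Since $B$ is arbitrary, the theorem covers the whole
available exponential range. For hyperbolic rational functions, where the rates
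are bounded, the distribution of multipliers was studied in~\cite{OW,SS}.

Our last result says that the moduli of the multipliers, together with the
topological dynamics on the Julia set, determine the function.

\begin{thm}\label{rigid}
Let $f$ and $g$ be transcendental meromorphic functions and let
$\phi:J(f)\to J(g)$ be a homeomorphism with $\phi\circ f=g\circ\phi$, where
$\phi(\infty):=\infty$. Suppose that the multipliers of $\xi$ and $\phi(\xi)$
have the same modulus for every periodic point $\xi\in J(f)$. Then
$\phi(z)=az+b$ or $\phi(z)=a\overline{z}+b$ with constants $a\neq0$ and~$b$.
\end{thm}

Results of this type go back to Sullivan~\cite{Sul}; for rational functions
see~\cite{JX}. Skorulski and Urba\'nski~\cite{SU} treated locally
bi-Lipschitz conjugacies between tame transcendental functions. Such
conjugacies preserve the moduli of the multipliers, and Theorem~\ref{rigid}
needs neither tameness nor any other hypothesis on the singular values.

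Besides~\cite{Ber06}, we draw on the computation of multipliers along
homoclinic orbits in~\cite{EvS,JX}. Affine structures and univalent line fields
for transcendental functions have been excluded by other arguments
in~\cite{BGHR,RvS,SU}. Our treatment of Julia sets lying in smooth curves
follows the reflection idea used by Bergweiler and Eremenko~\cite{BE} for
rational functions; for transcendental Julia sets containing a free arc
see~\cite{Sta}.

Theorem~\ref{real} is proved in \S\ref{sec1}, which contains the main tools.
Theorems~\ref{dense} and~\ref{rigid} are then deduced in \S\ref{sec2}
and~\S\ref{sec3}.

\section{Proof of Theorem~\ref{real}}\label{sec1}
\subsection{Preliminary Lemmas}\label{prelim}
Let $f$ be transcendental and meromorphic in~$\C$. The following facts can be
found in~\cite{Ber93}. The set $J(f)$ is closed and unbounded, has no isolated
points and contains the poles. If $z$ is not a pole, then $z\in J(f)$ if and
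only if $f(z)\in J(f)$. The repelling periodic points form a dense subset of
$J(f)$, and there are repelling cycles of every period $n\geq2$.
A \emph{prepole} is a pole of some iterate; there are only countably many.

We write $D(a,r)$ for the open disk with center $a$ and radius~$r$, and put
$\D:=D(0,1)$ and $\C^*:=\C\setminus\{0\}$. A \emph{simple island} of a
meromorphic function over a disk is a relatively compact subdomain of its
domain of definition which is mapped conformally onto that disk. We use two
forms of the Ahlfors five islands theorem; see~\cite{Ber98}
or~\cite[Chapters~5 and~6]{Hay}.

\begin{la}\label{ahlfors}
Let $D_1,\dots,D_5\subset\C$ be disks with pairwise disjoint closures.
\begin{itemize}
\item[(a)] The function $f$ has infinitely many simple islands over one of
the~$D_j$.
\item[(b)] If $(F_k)$ is a sequence of functions meromorphic in a domain and no
subsequence is normal, then for every large $k$ the function $F_k$ has a simple
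island over one of the~$D_j$.
\end{itemize}
\end{la}

For entire functions the next lemma follows from~\cite[Theorem~2]{Ber06}.
Case~1 below adapts the rescaling argument of that paper. It is shorter here
because we need not fix the period.

\begin{la}\label{rates}
The rates of the cycles of $f$ are unbounded.
\end{la}

\begin{proof}
We shall find $\varepsilon>0$ with the following property: for every
$\delta\in(0,\varepsilon/2)$ there are $b\in\C$, $n\leq10$, a function $F$
linearly conjugate to~$f$ and a holomorphic map
\begin{equation}\label{branch}
\psi:D(b,\varepsilon)\to D(b,\delta)\quad\text{with}\quad
F^n\circ\psi=\operatorname{id}.
\end{equation}
By Rouch\'e's theorem $\psi$ has a fixed point, and by Cauchy's estimate
$|\psi'|\leq2\delta/\varepsilon$ there. So $f$ has a cycle of rate at least
$(\varepsilon/2\delta)^{1/10}$, and the lemma follows.

\emph{Case 1}. The function $f$ has only finitely many poles.

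Let $M(r):=\max_{|z|=r}|f(z)|$. As $f$ is the quotient of a transcendental
entire function and a polynomial, we have $M(r)/r\to\infty$ and
$M(tr)/M(r)\to\infty$ as $r\to\infty$, for every $t>1$;
see~\cite[Lemma~2.3]{Ber06}. Take $c_k\to\infty$ with $|f(c_k)|\leq1$ and
$r_k\to\infty$ with $M(r_k)=|c_k|$. Put
$$g_k(z):=\frac{f(r_kz)}{c_k},\qquad h_k(z):=\frac{f(c_kz)}{r_k},\qquad
F_k(z):=h_k(g_k(z))=\frac{f^2(r_kz)}{r_k}.$$
On any compact subset of $\C^*$, the function $g_k$ is holomorphic and $F_k$ is
meromorphic once $k$ is large.

The sequence $(g_k)$ tends to $0$ in $\D\setminus\{0\}$, while its maximum
modulus on each circle $|z|=t>1$ tends to~$\infty$. Hence no subsequence is
normal in the complement of a finite subset of~$\C^*$, since it would tend to
$0$ throughout this domain. Using Marty's criterion and passing to a subsequence
five times, we obtain distinct points $b_1,\dots,b_5\in\C^*$ at which no
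subsequence of $(g_k)$ is normal. Fix $\varepsilon$ so that the disks
$D(b_i,\varepsilon)$ have pairwise disjoint closures in~$\C^*$.

Let $K_1:=\overline{D(0,1/2)}$ and $K_2:=\partial\D$. Since $r_k\leq|c_k|$ for
large~$k$, the maximum of $|h_k|$ on either set tends to~$\infty$. The minimum
on either set tends to~$0$, because $h_k(1)\to0$ and $h_k(z_0/c_k)\to0$ if
$z_0$ is not a pole.

Let $0<\delta<\varepsilon/2$. For large $k$, the set $g_k(D(b_i,\delta))$
contains $K_1$ or~$K_2$. Otherwise infinitely many $g_k$ would omit values
$u_k\in K_1$ and $v_k\in K_2$ in $D(b_i,\delta)$, and Montel's theorem, applied
to $(g_k-u_k)/(v_k-u_k)$, would give a normal subsequence of $(g_k)$ there.
Thus in $D(b_i,\delta)$ the functions $F_k$ take values tending to $0$ and
values tending to~$\infty$. As $\delta$ is arbitrary, no subsequence of $(F_k)$
is normal at~$b_i$.

Now fix $\delta$ and take $k$ large. By Lemma~\ref{ahlfors}(b), each disk
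$D(b_i,\delta)$ contains a simple island of $F_k$ over some disk
$D(b_{j(i)},\varepsilon)$. The map $i\mapsto j(i)$ has a cycle of length at
most~$5$. Composing the inverse branches of $F_k$ along it
gives~\eqref{branch}, with $F(z)=f(r_kz)/r_k$.

\emph{Case 2}. The function $f$ has infinitely many poles.

Apply Lemma~\ref{ahlfors}(a) to disks around five poles. We obtain a pole $b$
and inverse branches $\omega_k$ of $f$ on a disk $D(b,2\varepsilon)$ with
pairwise disjoint images. They form a normal family and
$\omega_k(b)\to\infty$, so $\omega_k\to\infty$ uniformly in
$D(b,\varepsilon)$. Now $f$ is a covering from a punctured neighborhood of $b$
onto one of~$\infty$. Hence for large $k$ there are holomorphic functions
$\psi_k$ in $D(b,\varepsilon)$ with $f\circ\psi_k=\omega_k$ and $\psi_k\to b$
uniformly. This gives~\eqref{branch} with $F=f$ and $n=2$.
\end{proof}

Let $E(f)$ be the set of those $a\in\C$ for which $f$ has only finitely many
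simple $a$-points. By Nevanlinna's second main theorem it has at most four
elements.

\begin{la}\label{connect}
Let $y\in\C\setminus E(f)$ and let $U$ be an open set meeting $J(f)$. Then for
every sufficiently large $n$ there is $x\in U$ with $f^n(x)=y$ and
$(f^n)'(x)\neq0$.
\end{la}

\begin{proof}
Let $Y_l$ be the set of simple $y$-points of $f^l$ outside $E(f)$. By induction,
$Y_l$ is unbounded for all $l\geq1$. If some $f^m$ has a pole in~$U$, then every
value of large modulus is taken by $f^m$ at a noncritical point in~$U$. For
$n>m$ we choose such a value in~$Y_{n-m}$.

Otherwise all iterates are holomorphic in~$U$. Since $U$ contains a repelling
periodic point, no subsequence of them is normal near this point. Apply
Lemma~\ref{ahlfors}(b) to $(f^{n-1})$ and to small disks around five points
of~$Y_1$.
\end{proof}

We now fix some notation for the rest of the paper. Let $p$ be a repelling
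periodic point of period $q$ and multiplier~$\lambda$. By the theorem of Koenigs
there is a univalent map $L:\D\to\C$ with
$$L(0)=p\qquad\text{and}\qquad f^q(L(s/\lambda))=L(s)\quad\text{for } s\in\D.$$
We may replace $L(s)$ by $L(cs)$ where $0<|c|\leq1$. Put $X:=L^{-1}(J(f))$.
This set contains~$0$, has no isolated points, and is mapped into itself by
$s\mapsto s/\lambda$.

A \emph{loop of length} $m\geq1$ is a holomorphic map $\beta$ from a disk
centered at $0$ into $\D$ such that
$$f^m\circ L\circ\beta=L.$$
Its derivative has no zeros, and it maps points of $X$ to points of~$X$. For
example, $s\mapsto s/\lambda$ is a loop of length~$q$. If $\beta$ and $\gamma$
are loops and $\gamma(0)$ lies in the domain of~$\beta$, then
$\beta\circ\gamma$ is a loop near~$0$, the lengths add, and
\begin{equation}\label{chain}
(\beta\circ\gamma)'(0)=\beta'(\gamma(0))\,\gamma'(0).
\end{equation}
If $p\notin E(f)$, then by Lemma~\ref{connect} there are loops of all large
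lengths, and
\begin{equation}\label{density}
\{\gamma(0):\gamma\text{ is a loop}\}\quad\text{is dense in }X.
\end{equation}

Loops can be closed up. If $\beta$ has length $m$ and $j$ is large, then
$s\mapsto\beta(\lambda^{-j}s)$ maps $\D$ into a compact subset of $\D$ and so
has a unique fixed point~$s_j$. The point $L(s_j)$ is fixed by $f^{m+jq}$, and
\begin{equation}\label{closing}
(f^{m+jq})'(L(s_j))=\frac{\lambda^j}{\beta'(\lambda^{-j}s_j)}
\sim\frac{\lambda^j}{\beta'(0)}\quad\text{as }j\to\infty.
\end{equation}
In particular, $L(s_j)$ is repelling and $s_j\in X$ for large~$j$.

\begin{la}\label{excursion}
Suppose that $p\notin E(f)$, and let $\tilde p\notin E(f)$ be a repelling
periodic point of period $\tilde q$ and multiplier~$\mu$. Then there are a
multiple $m_0$ of~$q$, a constant $\kappa\neq0$ and, for all large~$l$, loops
$\beta_l$ of length $m_0+l\tilde q$, defined on a common disk, such that
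$$\mu^l\beta_l'(s)\to\kappa\quad\text{as }l\to\infty\text{ and }s\to0.$$
\end{la}

\begin{proof}
Let $\tilde L$ be a Koenigs map at~$\tilde p$. Lemma~\ref{connect} gives
multiples $m_1,m_2$ of $q$ and univalent maps $\zeta,\eta$ from a neighborhood
of $0$ into $\D$ with
$f^{m_1}\circ\tilde L\circ\zeta=L$ and $f^{m_2}\circ L\circ\eta=\tilde L$.
Put $\beta_l(s):=\eta(\mu^{-l}\zeta(s))$, $m_0:=m_1+m_2$ and
$\kappa:=\eta'(0)\zeta'(0)$.
\end{proof}

All three theorems depend on the following consequence of Lemma~\ref{rates}.

\begin{la}\label{nonaffine}
If $p\notin E(f)$, then there is a loop $\beta$ with $\beta''(0)\neq0$.
\end{la}

\begin{proof}
Suppose not. For loops $\beta$ and $\gamma$ as in~\eqref{chain} we then have
$$0=(\beta\circ\gamma)''(0)=\beta''(\gamma(0))\gamma'(0)^2.$$
By~\eqref{density} and the identity theorem, every loop is affine.

The formula $L(s)=f^{jq}(L(\lambda^{-j}s))$, with $j$ large, extends $L$
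holomorphically to an open set with countable complement. Such a set is
connected. Let $\mathcal A$ be the group of affine bijections $\tau$ of $\C$
such that $L\circ\tau=L$ outside a countable set. The functional equation of $L$
shows that along with $\tau$ the map
$\tilde\tau(s):=\lambda\tau(s/\lambda)$ belongs to~$\mathcal A$.

We claim that $|\tau'|=1$ for all $\tau\in\mathcal A$. If $|\tau'|\neq1$, then
$\tau$ has a unique fixed point~$s_0$, and $s_0\neq0$ since $L$ is injective
in~$\D$. The map $\tilde\tau$ has the same derivative as $\tau$ and fixes
$\lambda s_0\neq s_0$. So $\tilde\tau\circ\tau^{-1}$ is a nontrivial
translation. Conjugating it by powers of $\tau$ we obtain arbitrarily short
translations in~$\mathcal A$, again contrary to the injectivity of $L$ in~$\D$.
This proves the claim.

If $\beta$ is a loop of length~$jq$, then $L(\lambda^j\beta(s))=L(s)$ near~$0$.
Thus $\lambda^j\beta\in\mathcal A$ and $|\beta'(0)|=|\lambda|^{-j}$. We apply
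this to the loops $\beta_l$ of Lemma~\ref{excursion}, with $l$ a multiple
of~$q$. Letting $l\to\infty$ we find that
$|\mu|^{1/\tilde q}=|\lambda|^{1/q}$. Hence all repelling cycles not contained
in the finite set $E(f)$ have the same rate. This contradicts
Lemma~\ref{rates}.
\end{proof}

For functions meromorphic in the plane, a stronger form of the next lemma is due
to Czubiak and Gundersen~\cite{CG}. We need it near an isolated singularity.

\begin{la}\label{pairs}
Let $\Phi$ and $\Psi$ be meromorphic for $R<|z|<\infty$, and suppose that
neither extends meromorphically to~$\infty$. Let $Y\subset\C$ be infinite and
let $\phi:Y\to\C$ be injective. Suppose that for every $a\in Y$ the equations
$\Phi(z)=a$ and $\Psi(z)=\phi(a)$ have the same solutions. Then $\phi$ agrees
with a M\"obius transformation at all but at most two points of~$Y$.
\end{la}

\begin{proof}
We use Nevanlinna theory in a neighborhood of~$\infty$; see~\cite{Bie}. The two
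main theorems hold there with an additional error $O(\log r)$, and $\log r$ is
of smaller order than $T(r,\Phi)$ and $T(r,\Psi)$. Put
$T(r):=T(r,\Phi)+T(r,\Psi)$.

Take distinct $a_1,\dots,a_8\in Y$. There is a polynomial $Q\not\equiv0$, of
degree at most $2$ in each of two variables, which vanishes at the eight points
$(a_j,\phi(a_j))$. Let $N(r)$ be the integrated counting function of the set
$\Phi^{-1}(\{a_1,\dots,a_8\})$. The second main theorem, applied to both
functions, gives $2N(r)\geq(6-o(1))T(r)$ outside a set of finite measure. If
$Q(\Phi,\Psi)\not\equiv0$, then the first main theorem gives
$$N(r)\leq T(r,Q(\Phi,\Psi))+O(\log r)\leq(2+o(1))T(r),$$
which is impossible. Hence $(\Phi,\Psi)$ takes its values in an irreducible
algebraic curve.

Let $Z$ be the compact Riemann surface of this curve, with coordinate functions
$x$ and~$y$. The lift of $(\Phi,\Psi)$ to $Z$ does not extend to~$\infty$, so by
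Picard's theorem it omits at most two points. Thus for all but finitely many
$a\in Y$ the fiber $x^{-1}(a)$ consists of $\deg x$ points which are all
attained by the lift and at which $y$ takes distinct values. But $y=\phi(a)$ at
each of them. Hence $\deg x=1$, and $\deg y=1$ by symmetry. So
$\Psi=\sigma\circ\Phi$ with a M\"obius transformation~$\sigma$, and
$\phi(a)=\sigma(a)$ for every $a\in Y$ that is attained by~$\Phi$.
\end{proof}

The lemma will be applied to the following function. If $L(s_0)$ is a pole of
$f^m$ for some $s_0\in\D$ and $m\geq1$, then $s_0\in X$, and we put
\begin{equation}\label{Phi1}
\Phi(z):=f^{m+1}(L(s_0+1/z)).
\end{equation}
If $L(\D)$ contains no prepole, then $L$ extends to an entire function, and we
put
\begin{equation}\label{Phi2}
\Phi(z):=f(L(z))=f^{jq+1}(L(\lambda^{-j}z))\quad\text{for }|z|<|\lambda|^j.
\end{equation}
In both cases $\Phi$ is meromorphic for large $|z|$ and, since $f$ is
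transcendental, does not extend meromorphically to~$\infty$.

By a smooth arc we mean the image of a compact interval under an injective
$C^1$ map with nonvanishing derivative.

\begin{la}\label{smooth}
If a nonempty relatively open subset of $J(f)$ is contained in a smooth arc,
then $J(f)$ is contained in a line.
\end{la}

\begin{proof}
Choose $p$ in this subset, and normalize $L$ so that $L(\D\cap\R)$ is tangent to
the arc at~$p$. If $s\in X\setminus\{0\}$, then $L(\lambda^{-j}s)$ tends to $p$
along the arc, so that $\arg s-j\arg\lambda\to0$ modulo~$\pi$. Comparing
consecutive terms we see that $\lambda$ is real, and then $s$ is real as well.
Thus
\begin{equation}\label{Xreal}
\lambda\in\R\qquad\text{and}\qquad X\subset\R.
\end{equation}
By \eqref{Phi1} or~\eqref{Phi2} and the invariance of the Julia set,
$\Phi^{-1}(J(f))\subset\R$. We may therefore apply Lemma~\ref{pairs} with
$\Psi(z):=\overline{\Phi(\overline z)}$, $Y:=J(f)$ and $\phi(a):=\overline a$.
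As $J(f)$ has no isolated points, we obtain a M\"obius transformation $\sigma$
with $\overline{\sigma(a)}=a$ for all $a\in J(f)$. An anticonformal automorphism
of the sphere with three fixed points is the reflection in a circle. So $J(f)$
lies on a circle, which passes through $\infty$ because $J(f)$ is unbounded.
\end{proof}

\subsection{Proof of Theorem~\ref{real}}
Suppose first that $J(f)$ lies in a line. A repelling periodic point is a
nonisolated point of $J(f)$. Its multiplier is therefore a limit of difference
quotients formed with points of this line, and so it is real.

Conversely, suppose that all repelling cycles have real multipliers, and choose
$p\notin E(f)$. Then $\lambda$ is real, and~\eqref{closing} shows that
$\beta'(0)$ is real for every loop~$\beta$. By~\eqref{chain}
and~\eqref{density}, $\beta'$ is real at all points of $X$ in the domain
of~$\beta$. For the loop of Lemma~\ref{nonaffine} the function $\beta'$ is
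univalent near~$0$. Hence the part of $X$ near $0$ lies in an analytic arc, and
by Lemma~\ref{smooth} the set $J(f)$ lies in a line.

Finally, Baker~\cite{Bak} proved that the Julia set of a transcendental entire
function is never contained in a line. This gives the last assertion.\qed

\section{Proof of Theorem~\ref{dense}}\label{sec2}
\subsection{Preliminary Lemmas}
By the result of Baker just quoted, $J(f)$ is not contained in a line under
either hypothesis of the theorem. A cycle of period at least $5$ has a point
outside $E(f)$. By the definition of $\alpha(f)$ and by Lemma~\ref{rates} we can
thus choose repelling periodic points $p,\tilde p\notin E(f)$ such that, in the
notation of~\S\ref{prelim},
\begin{equation}\label{ab}
a:=\frac{\log|\lambda|}{q}<\log A\qquad\text{and}\qquad
b:=\frac{\log|\mu|}{\tilde q}>\log B.
\end{equation}
Let $G$ be the group $\C^*\times\Z$, with $(v,m)(w,n)=(vw,m+n)$. The
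\emph{weight} of a loop $\beta$ of length $m$ is
$W(\beta):=(1/\beta'(0),m)\in G$.

\begin{la}\label{group}
The weights of the loops generate a dense subgroup of~$G$.
\end{la}

\begin{proof}
Otherwise some nontrivial continuous character $\chi$ of $G$ equals $1$ on all
weights. We can write
$$\chi(w,m)=\exp\left(i\im(c\log w)+i\theta m\right)$$
with $\theta\in\R$, $c\in\C$ and $\re c\in\Z$. Since there are loops of all
large lengths, $c=0$ would make $\chi$ trivial. So $c\neq0$.

Let $\beta$ be the loop of Lemma~\ref{nonaffine} and let $m$ be its length.
By~\eqref{chain} and~\eqref{density} we have $\chi(1/\beta'(s),m)=1$ for
$s\in X$ near~$0$. Hence the harmonic function $\im(c\log\beta')$ is constant on
the part of $X$ near~$0$. Its gradient at $0$ does not vanish, so this part of
$X$ lies in an analytic arc. By Lemma~\ref{smooth} this is a contradiction.
\end{proof}

\begin{la}\label{finite}
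For every $\delta\in(0,1)$ there is a finite set $\mathcal L$ of loops such that
each element of $G$ has the form
$$W(\gamma)\,(\lambda,q)^j\,(\mu,\tilde q)^l\,(u,0)$$
with $\gamma\in\mathcal L$, $j,l\in\Z$ and $|u-1|<\delta$.
\end{la}

\begin{proof}
By~\eqref{ab}, the vectors $(\log|\lambda|,q)$ and $(\log|\mu|,\tilde q)$ are
linearly independent. The subgroup $\Gamma$ generated by $(\lambda,q)$ and
$(\mu,\tilde q)$ is therefore discrete, and $G/\Gamma$ is a compact group. Let
$S$ be the closure in $G/\Gamma$ of the image of the set of weights.

If $\beta$ and $\gamma$ are loops, then so is $\beta\circ(\lambda^{-j}\gamma)$
for large~$j$, and
$$W\bigl(\beta\circ(\lambda^{-j}\gamma)\bigr)\,(\lambda,q)^{-j}\to
W(\beta)W(\gamma)\quad\text{as }j\to\infty.$$
So $S$ is a nonempty closed subsemigroup of a compact group, and hence a
subgroup. Lemma~\ref{group} gives $S=G/\Gamma$. The images of the open sets
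$\{W(\gamma)(u,0):|u-1|<\delta\}$ thus cover $G/\Gamma$, and finitely many of
them suffice.
\end{proof}

\subsection{Proof of Theorem~\ref{dense}}
Let $\delta>0$ be small, let $\mathcal L$ be as in Lemma~\ref{finite}, and let
$m_0$, $\kappa$ and $\beta_l$ be as in Lemma~\ref{excursion}. Fix $j_0$ so large
that every $\gamma\in\mathcal L$ is defined for $|s|\leq|\lambda|^{-j_0}$ and
satisfies $|\gamma'(s)/\gamma'(0)-1|<\delta$ there. All estimates below are
uniform in~$w$.

Let $A^n\leq|w|\leq B^n$. Lemma~\ref{finite}, applied to $(\kappa w,n-m_0)$,
gives a loop $\gamma\in\mathcal L$, of length $m$ say, integers $j$ and~$l$, and
a number $u$ with $|u-1|<\delta$ such that
\begin{equation}\label{wn}
n=m+m_0+jq+l\tilde q\qquad\text{and}\qquad
w=\frac{u\lambda^j\mu^l}{\kappa\gamma'(0)}.
\end{equation}
Thus $jq+l\tilde q=n+O(1)$ and $ajq+bl\tilde q=\log|w|+O(1)$. Solving these
equations we obtain
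$$(b-a)jq\geq(b-\log B)n-O(1),\qquad
(b-a)l\tilde q\geq(\log A-a)n-O(1).$$
By~\eqref{ab}, both $j$ and $l$ tend to $+\infty$ with~$n$.

For large $n$ the function
$$\Theta(s):=\gamma\left(\lambda^{-j_0}\beta_l(\lambda^{j_0-j}s)\right)$$
is therefore defined in $\D$ and maps $\D$ into a compact subset of itself. Let
$s^*$ be its fixed point. By~\eqref{wn}, $\Theta$ is a loop of length~$n$. So
$\xi:=L(s^*)$ satisfies $f^n(\xi)=\xi$ and $(f^n)'(\xi)=1/\Theta'(s^*)$.
Lemma~\ref{excursion} and the choice of $j_0$ give
$$w\,\Theta'(s^*)
=w\,v\,\gamma'(0)\,\lambda^{-j}\mu^{-l}\kappa\,(1+o(1))=uv\,(1+o(1))$$
as $n\to\infty$, where $|v-1|<\delta$. If $\delta$ was chosen small enough, it
follows that $|(f^n)'(\xi)-w|<\varepsilon|w|$ for large~$n$.

It remains to determine the period $d$ of~$\xi$, which divides~$n$. The cycles
of $p$ and $\tilde p$ have different rates and hence have disjoint neighborhoods
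$V$ and~$\tilde V$. By the construction of $\Theta$ and~$\beta_l$, the orbit of
$\xi$ stays in $V$ for $jq-O(1)$ consecutive steps and in $\tilde V$ for
$l\tilde q-O(1)$ consecutive steps. These two intervals of time have disjoint
images in $\Z/d\Z$. In particular neither covers $\Z/d\Z$, so both are mapped
injectively. Hence $d\geq n-O(1)$, and $d=n$ for large~$n$.\qed

\section{Proof of Theorem~\ref{rigid}}\label{sec3}
\subsection{Preliminary Lemmas}
Interchanging $f$ and $g$ if necessary, we may assume that one of the following
holds.

\emph{Case 1}. The set $J(g)$ is not contained in a line.

\emph{Case 2}. Each of $J(f)$ and $J(g)$ is contained in a line.

We mark objects belonging to $g$ with an asterisk. Choose a repelling periodic
point $p_*\notin E(g)$ of~$g$. In Case~1 we choose it with nonreal
multiplier~$\lambda_*$, which is possible by Theorem~\ref{dense}. The point
$p:=\phi^{-1}(p_*)$ has the same period~$q$, and $|\lambda|=|\lambda_*|$. Let
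$L$ and $L_*$ be Koenigs maps at these points. In Case~2 we may assume,
by~\eqref{Xreal}, that $X$ and $X_*$ are contained in~$\R$. If $L(\D)$ is small
enough, then
$$H:=L_*^{-1}\circ\phi\circ L$$
is a homeomorphism of $X$ onto a relative neighborhood of $0$ in~$X_*$, and
\begin{equation}\label{Hconj}
H(s/\lambda)=H(s)/\lambda_*\quad\text{for }s\in X.
\end{equation}

\begin{la}\label{moduli}
There are loops $\beta$ of $f$ and $\beta_*$ of $g$ such that
$\beta_*''(0)\neq0$ and $|\beta'(s)|=|\beta_*'(H(s))|$ for all $s\in X$
near~$0$.
\end{la}

\begin{proof}
Say that loops $\gamma$ and $\gamma_*$ \emph{correspond} if they have the same
length and $H\circ\gamma=\gamma_*\circ H$ on the part of $X$ near~$0$.

Let $\gamma_*$ be a loop of length $m$ with $\gamma_*(0)=H(s_1)$ for some
$s_1\in X$, and put $x:=L(s_1)$. Then $f^m(x)=p$. As $g^m$ is injective near
$\phi(x)$, the restriction of $f^m$ to $J(f)$ is injective near~$x$. Since $p$
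is not isolated in $J(f)$ and $J(f)$ is backward invariant, $x$ is not a
critical point of~$f^m$. The local inverse of $f^m$ at $x$ thus defines a loop
$\gamma$ with $\gamma(0)=s_1$, and $\gamma$ corresponds to~$\gamma_*$.
By~\eqref{density} for~$g$, the points $s_1$ that arise in this way are dense
in~$X$.

If $\gamma$ and $\gamma_*$ correspond and $j$ is large, then by~\eqref{Hconj}
the map $H$ takes the fixed point of $s\mapsto\gamma(\lambda^{-j}s)$ to that of
$s\mapsto\gamma_*(\lambda_*^{-j}s)$. The hypothesis on the multipliers
and~\eqref{closing} now give
\begin{equation}\label{equal}
|\gamma'(0)|=|\gamma_*'(0)|.
\end{equation}

Take $\beta_*$ from Lemma~\ref{nonaffine}. After multiplying it by a negative
power of $\lambda_*$ we have $\beta_*(0)\in H(X)$, so there is a corresponding
loop~$\beta$. If $\gamma$ and $\gamma_*$ correspond and $\gamma(0)$ is close
to~$0$, then $\beta\circ\gamma$ and $\beta_*\circ\gamma_*$ correspond as well.
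By~\eqref{equal} and~\eqref{chain}, the asserted identity holds for
$s=\gamma(0)$. By continuity it holds for all $s\in X$ near~$0$.
\end{proof}

\begin{la}\label{linear}
There is $c\neq0$ such that $H(s)=cs$ for all $s\in X$ or $H(s)=c\overline s$
for all $s\in X$.
\end{la}

\begin{proof}
Put $u:=\log|\beta'|$ and $v:=\log|\beta_*'|$. The differential of $v$ at $0$ is
$t\mapsto\re(\rho t)$, where $\rho:=\beta_*''(0)/\beta_*'(0)\neq0$. In Case~1
the map $t\mapsto(v(t),v(t/\lambda_*))$ is a local diffeomorphism at~$0$,
because $\lambda_*$ is not real. By Lemma~\ref{moduli} and~\eqref{Hconj} it
sends $H(s)$ to $(u(s),u(s/\lambda))$. In Case~2 the loop $\beta_*$ is real on
the part of $X_*$ near~$0$, so that $\rho$ is real. Then $v|_\R$ is a local
diffeomorphism at~$0$, and it sends $H(s)$ to~$u(s)$.

In both cases it follows that $H$ agrees near $0$ with a smooth map defined in a
full neighborhood of~$0$. Let $\Lambda$ be the differential of this map at~$0$.
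Let $j\to\infty$ along a sequence for which $(\lambda/|\lambda|)^j\to1$ and
$(\lambda_*/|\lambda|)^j\to1$. For $s\in X$ we obtain
$$H(s)=\lambda_*^jH(\lambda^{-j}s)\to\Lambda(s).$$
Thus $H$ is the restriction of the real linear map~$\Lambda$. This settles
Case~2, where $X\subset\R$.

In Case~1 fix $s\in X\setminus\{0\}$. Then $\Lambda(s)\neq0$ and
$\Lambda(\lambda^{-j}s)=\lambda_*^{-j}\Lambda(s)$ for all $j\geq0$. So every real
polynomial that vanishes at $1/\lambda$ also vanishes at $1/\lambda_*$, and
hence $\lambda_*=\lambda$ or $\lambda_*=\overline\lambda$. In particular $s$ and
$s/\lambda$ form a real basis of~$\C$. On this basis $\Lambda$ agrees with
$t\mapsto(\Lambda(s)/s)\,t$ or with
$t\mapsto(\Lambda(s)/\overline s)\,\overline t$, respectively.
\end{proof}

\subsection{Proof of Theorem~\ref{rigid}}
Replacing $g(z)$ by $\overline{g(\overline z)}$ and $\phi$ by $\overline\phi$ if
necessary, we may assume that $H(s)=cs$ in Lemma~\ref{linear}. Then
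$\lambda=\lambda_*$. After rescaling the two Koenigs maps we have
$$X=X_*\qquad\text{and}\qquad\phi\circ L=L_*\quad\text{on }X.$$
Consequently $L(s_0)$ is a pole of $f^m$ if and only if $L_*(s_0)$ is a pole
of~$g^m$. We can therefore define $\Phi$ for $f$ and $\Phi_*$ for $g$ either
both by~\eqref{Phi1}, with the same $s_0$ and~$m$, or both by~\eqref{Phi2}.

For each $z$ of large modulus there are then $s\in\D$ and $k\geq1$ with
$\Phi(z)=f^k(L(s))$ and $\Phi_*(z)=g^k(L_*(s))$. If one of these values lies in
the respective Julia set, then $s\in X$, and so $\Phi_*(z)=\phi(\Phi(z))$. Hence
for $a\in J(f)$ the equations $\Phi(z)=a$ and $\Phi_*(z)=\phi(a)$ have the same
solutions. By Lemma~\ref{pairs}, and since $J(f)$ has no isolated points, $\phi$
is the restriction of a M\"obius transformation. Being a homeomorphism between
closed unbounded subsets of~$\C$, the map $\phi$ tends to $\infty$ at~$\infty$.
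So this transformation is affine.\qed

\end{document}
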